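# A short proof of the classification of finite non-solvable groups with at most six automorphism orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas, Garonzi and Bastos determined the finite non-solvable groups with at most six automorphism orbits, starting from the known list of simple ones. We give a shorter proof from the same starting point. It needs no orbit counts for almost simple groups, no classification of modules and no catalogue of perfect groups.

## 1. Introduction

All groups are finite. An *orbit* of a group $G$ means an orbit of $\operatorname{Aut}(G)$ on $G$, and $\omega(G)$ is the number of orbits. We write $L_n(q)=\mathrm{PSL}_n(q)$ and $\mathrm{ASL}_2(4)=\mathbb F_4^2\rtimes \mathrm{SL}_2(4)$. Recall that $L_2(4)=\mathrm{SL}_2(4)\cong A_5$.

**Theorem** (Dantas, Garonzi and Bastos [4, Theorem 1]). *Up to isomorphism, the non-solvable groups $G$ with $\omega(G)\le 6$ are*
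$$L_2(4),\quad L_2(7),\quad L_2(8),\quad L_2(9),\quad L_3(4),\quad \mathrm{ASL}_2(4).$$
*They have $4,5,5,5,6,6$ orbits, respectively.*

### Previous work

Laffey and MacHale [9] showed that $A_5$ is the only non-solvable group with $\omega\le4$. Stroppel asked for the non-solvable groups with $\omega\le 6$ [10] and found the simple ones with $\omega\le5$ [11]. The simple case was completed by Kohl, using the classification of finite simple groups.

**Theorem K** (Kohl [8, Table 5]). *The non-abelian simple groups with $\omega\le6$ are $L_2(4)$, $L_2(7)$, $L_2(8)$, $L_2(9)$ and $L_3(4)$. They have $4,5,5,5,6$ orbits, respectively.*

This left the non-simple groups. Bastos and Dantas [3] settled the case $\omega\le 5$. They also showed that a non-simple example with $\omega=6$ has an elementary abelian characteristic $2$-subgroup with quotient $A_5$. Their proof uses GAP and a classification theorem of Zhang [15]. The problem was then solved in [4], which contains the only complete proof I know of.

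### What is new

The contribution of this note is the proof. Like [4], it takes Theorem K as given, and depends on the classification of finite simple groups only through it. The other specialised ingredients of [4] are removed as follows.

| Used in [4] | Replaced here by |
|---|---|
| The values of $\omega$ for seven almost simple groups, and a separate treatment of the centraliser of a simple characteristic subgroup | One average of fixed-point numbers (Lemma 1) |
| A case analysis of odd characteristic, using [1, 36.2] and the irreducible $4$-dimensional $\mathbb F_3A_5$-modules, followed by a separate count in characteristic $2$ | One identity for $A_4$ and one count valid in every characteristic (Steps 2 and 3) |
| The Holt–Plesken catalogue [5] of perfect groups of order $960$ | A direct choice of coordinates and of a complement (Steps 4 and 5) |

We also verify $\omega(\mathrm{ASL}_2(4))=6$ by hand. An optional appendix derives Theorem K from standard theorems, for readers who prefer not to rely on the tables of [8].

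Besides elementary group theory and Burnside's $p^aq^b$ theorem, we use the following textbook facts. Put $\mathcal L=\{L_2(4),L_2(7),L_2(8),L_2(9)\}$.

* If $q$ is a power of the prime $\ell$, then $L_2(q)$ is $2$-transitive on its $q+1$ Sylow $\ell$-subgroups. This is its action on the projective line.
* Each group in $\mathcal L$ contains $C_2\times C_2$ and $S_3$, and $A_5$ contains a dihedral group of order $10$.
* $A_5=\langle a,b\mid a^2=b^3=(ab)^5=1\rangle$, and any two of its five Sylow $2$-subgroups generate it.

## 2. The proof

**Lemma 1.** *If $G$ has a proper characteristic subgroup $N\cong L_2(q)\in\mathcal L$, then $\omega(G)\ge7$.*

*Proof.* Let $\Omega$ be the set of Sylow $\ell$-subgroups of $N$, where $\ell\mid q$. Let $f(g)$ be the number of fixed points of $g\in G$ on $\Omega$. Since $N$ is characteristic, $f$ is constant on each orbit of $G$.

Fix a coset $C\neq N$ of $N$. By transitivity of $N$, each point of $\Omega$ is fixed by exactly $|C|/|\Omega|$ elements of $C$. So $f$ has mean $1$ on $C$. By $2$-transitivity, some element of $C$ fixes two points. Thus $f$ is not constant on $C$, and $\omega(G)\ge\omega(N)+2$. This suffices unless $q=4$.

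If $q=4$, then $C$ induces all the even or all the odd permutations of the five points. So $f$ takes the values $0,1,2,5$ or the values $0,1,3$ on $C$, and $\omega(G)\ge4+3$. ∎

**Proposition 2.** *Suppose that $\omega(G)\le6$ and that $N\ne1$ is a characteristic elementary abelian $p$-subgroup of $G$ with $Q=G/N\in\mathcal L$. Then $G\cong\mathrm{ASL}_2(4)$.*

*Proof.* Partition $G$ into the following *pieces*: $\{1\}$, $N\setminus\{1\}$, and the preimages of the non-identity orbits of $Q$. Each piece is a union of orbits of $G$. There are five pieces if $Q\cong A_5$, and six otherwise. Hence:

> **(A)** At most one piece is not a single orbit. If there is such a piece, then $Q\cong A_5$.

Call a coset of $N$ *mixed* if it contains elements of different orders. A piece containing a mixed coset is not a single orbit. Also:

> **(B)** If $x\in G$ has prime order $r\ne p$ and $xN$ is not mixed, then $C_N(x)=1$.

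Indeed, for $1\ne n\in C_N(x)$ the element $xn$ has order $pr$.

**Step 1. There is an involution $t\in G\setminus N$ such that $tN$ is mixed.**

For an involution $t$ and $n\in N$ we have $(tn)^2=n^tn$. So it suffices to find an involution outside $N$ that does not act on $N$ by inversion.

If $p$ is odd, then $G$ and $Q$ have isomorphic Sylow $2$-subgroups, so $G$ contains $C_2\times C_2$. Its three involutions cannot all invert $N$.

Let $p=2$. Put $r=3$ if no coset of order $3$ in $Q$ is mixed, and $r=5$ otherwise. In the second case $Q\cong A_5$ and no coset of order $5$ is mixed, by (A). In both cases $Q$ has a dihedral subgroup of order $2r$. So we can choose $x\in G$ of order $r$ and an involution $uN\in Q$ that inverts $xN$.

By (B), $C_N(x)=1$. Hence the $N$-conjugates of $x^{-1}$ fill the coset $x^{-1}N$, which contains $x^u$. Therefore some $t\in uN$ inverts $x$, and $t^2\in C_N(x)=1$. If $t$ inverted $N$, then so would $t^x$. Then $tt^x=x^2$ would centralise $N$, contrary to $C_N(x^2)=C_N(x)=1$. This completes Step 1.

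Combining Step 1 with (A), we obtain:

> **(C)** $Q\cong A_5$, the set $N\setminus\{1\}$ is one orbit, and no coset of order $3$ or $5$ is mixed.

Let $V_1,\dots,V_5$ be the Sylow $2$-subgroups of $Q$, and put $W_i=C_N(V_i)$. The $W_i$ are conjugate in $G$. Let $c$ be their common order.

**Step 2. $c>1$.**

This is clear if $p=2$. Suppose that $p$ is odd and $c=1$, and let $V$ be a Sylow $2$-subgroup of $G$. Then $N_G(V)\cap N=C_N(V)=1$, so the Frattini argument gives
$$N_G(V)\cong N_Q(VN/N)\cong A_4 .$$
Choose $x\in N_G(V)$ of order $3$. Every $y\in xV$ has order $3$. By (C),
$$1=(yn)^3=n^{y^2}n^yn\qquad\text{for all } n\in N.$$
That is, $1+y+y^2=0$ in the ring $\operatorname{End}(N)$. As $y$ runs over $xV$, its square $y^{-1}$ runs over $x^2V$. Adding the four equations gives
$$4+(x+x^2)\sigma=0,\qquad\text{where }\sigma=\sum_{v\in V}v .$$
But $\sigma$ maps $N$ into $C_N(V)$, so $\sigma=0$. Thus $4=0$ in $\operatorname{End}(N)$, which is impossible for odd $p$.

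**Step 3. $c=4$ and $|N|=16$.**

The union of the $W_i$ is $\operatorname{Aut}(G)$-invariant. By Step 2 and (C), it is all of $N$. For $i\neq j$ we have $\langle V_i,V_j\rangle=Q$, so $W_i\cap W_j=C_N(G)$. This group is trivial, by (B) and (C) applied to an element of order $r\in\{3,5\}\setminus\{p\}$. Hence
$$|N|=1+5(c-1)=5c-4 .$$
Since $c$ divides $|N|$, it divides $4$. The value $c=2$ would give $|N|=6$, which is not a prime power. So $c=4$ and $|N|=16$.

**Step 4. We can identify $N$ with $\mathbb F_4^2$ so that $Q$ acts as $\mathrm{SL}_2(4)$.**

By Step 3, $N=W_1\times W_2$, and each of $W_3,W_4,W_5$ is the graph of an isomorphism $W_1\to W_2$. Identify $W_1$ and $W_2$ with $(\mathbb F_4,+)$ so that $W_3$ is the graph of the identity. Then $W_4$ and $W_5$ are the graphs of bijections that fix $0$ and move all three non-zero elements. There are only two such bijections, namely the multiplications by the two elements of $\mathbb F_4\setminus\mathbb F_2$. So the $W_i$ are the five one-dimensional subspaces of $\mathbb F_4^2$.

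Let $\Gamma$ be the group of automorphisms of $N$ that permute the $W_i$. An element stabilising each of $W_1,W_2,W_3$ has the form $\alpha\times\alpha$ with $\alpha\in\operatorname{Aut}(\mathbb F_4,+)\cong S_3$. So $|\Gamma|\le5\cdot4\cdot3\cdot6=360$. As $\Gamma$ contains the semilinear group $\Gamma\mathrm L_2(4)$, of order $360$, the two groups are equal.

The simple group $Q$ acts non-trivially on $N$, so it embeds in $\Gamma$. Since $\Gamma/\mathrm{SL}_2(4)$ has order $6$, the image of $Q$ is $\mathrm{SL}_2(4)$.

**Step 5. $N$ has a complement in $G$.**

Take $t$ from Step 1. All involutions of $A_5$ are conjugate, so there is $x\in G$ such that $tN$ and $xN$ generate $Q$, with $xN$ of order $3$ and $txN$ of order $5$. As $N$ is a $2$-group, these last two cosets contain elements of orders $3$ and $5$, respectively. By (C) they are not mixed, so
$$t^2=x^3=(tx)^5=1 .$$
Thus $\langle t,x\rangle$ is a quotient of $A_5$ that maps onto $Q$, and so it is a complement to $N$. By Step 4, $G\cong\mathrm{ASL}_2(4)$. ∎

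**Lemma 3.** $\omega(\mathrm{ASL}_2(4))=6$.

*Proof.* The group consists of the maps $v\mapsto Av+b$ with $A\in\mathrm{SL}_2(4)$ and $b\in\mathbb F_4^2$, and it is normalised by $\Gamma\mathrm L_2(4)$. Conjugating by translations changes $b$ by an arbitrary vector in the image of $A-1$. Non-identity matrices in $\mathrm{SL}_2(4)$ with the same trace are conjugate in $\mathrm{GL}_2(4)$, and $\det(A-1)=\operatorname{tr}A$. Up to automorphisms, this leaves the following cases.

* If $A=1$, we may take $b=(0,0)$ or $(0,1)$. The orders are $1$ and $2$.
* If $\operatorname{tr}A\ne0$, we may take $b=0$. Trace $1$ gives order $3$. The other two traces give order $5$ and are interchanged by the field automorphism.
* If $A\ne1$ and $\operatorname{tr}A=0$, we may take $A(v_1,v_2)=(v_1+v_2,v_2)$. Translations and scalars reduce $b$ to $(0,0)$ or $(0,1)$. The orders are $2$ and $4$.

So there are at most six orbits. The two involutions listed lie in different orbits, because only the first belongs to the translation subgroup, which is the largest normal $2$-subgroup. ∎

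**Proof of the Theorem.** The values of $\omega$ are given by Theorem K and Lemma 3. Let $G$ be non-solvable with $\omega(G)\le6$, and use induction on $|G|$. By Theorem K we may assume that $G$ is not simple.

Let $N$ be a minimal non-trivial characteristic subgroup of $G$. It is a direct power $S^k$ of a simple group $S$. If $N=G$, then $k\ge2$, and Burnside's theorem gives three distinct primes $p_1,p_2,p_3$ dividing $|S|$. Then $G$ has the seven element orders $1,p_1,p_2,p_3,p_1p_2,p_1p_3,p_2p_3$, a contradiction.

So $1<N<G$. There is an orbit outside $N$, and there are at least two inside $N$. Hence $\omega(N)\le5$ and $\omega(G/N)\le5$. If $N$ were non-solvable, induction would give $N\in\mathcal L$, contrary to Lemma 1. So $N$ is elementary abelian and $G/N$ is non-solvable. By induction $G/N\in\mathcal L$, and Proposition 2 gives $G\cong\mathrm{ASL}_2(4)$. ∎

### Sources of the ideas

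The count behind (A) is Stroppel's [10, Lemma 3.2]. The passage to a characteristic subgroup and the seven element orders of $S^k$ appear in [3, 4]. Step 1 condenses the four-group and dihedral arguments of [4]. Covering $N$ by fixed spaces of Sylow subgroups is also an idea from [4], where it is used as an inequality, separately for $p=3$ and $p=2$. Kato [7] uses exact partitions into fixed spaces for solvable groups with five orbits. Lemma 1 is the coset form of the classical averaging proof of Jordan's theorem on fixed-point-free permutations. Step 2 uses the familiar group-ring identity for a Frobenius group, here $A_4$.

## Appendix (optional): Theorem K without Kohl's tables

Let $S$ be a non-abelian simple group. Its order is even by the Feit–Thompson theorem. We quote three standard results, of which the first relies on the classification of finite simple groups.

1. If $|S|$ has exactly three prime divisors, then $S$ is some $L_2(q)$, or $L_3(3)$, $\mathrm{PSU}_3(3)$ or $\mathrm{PSU}_4(2)$ (see [6]).
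2. If $S$ has abelian Sylow $2$-subgroups, then $S$ is some $L_2(q)$, or $S$ contains $C_2\times L_2(q)$ for some $q\ge5$ (Walter [14]).
3. If all centralisers of involutions in $S$ are $2$-groups, then $S$ is some $L_2(q)$, some $\mathrm{Sz}(q)$, or $L_3(4)$ (Suzuki [12, 13]).

Suppose that $\omega(S)\le6$. We first show that $S$ is some $L_2(q)$ or $L_3(4)$. The last three groups in (1) have at least seven element orders [2], so we may assume that at least four primes divide $|S|$. Then at most one orbit consists of elements of composite order. In particular, $S$ contains no $C_2\times L_2(q)$ with $q\ge5$.

If $S$ has no element of order $4$, then (2) applies. Otherwise $4$ is the only composite element order, and (3) applies. The groups $\mathrm{Sz}(q)$ are excluded because they have at least two orbits of elements of order $4$. Indeed, such elements are not conjugate to their inverses, and $|\operatorname{Out}(\mathrm{Sz}(q))|$ is odd [13].

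The element orders of $L_3(4)$ are $1,2,3,4,5,7$, and its classes of elements of equal order are fused by automorphisms [2]. So $\omega(L_3(4))=6$.

Finally, let $S=L_2(q)$ with $q=\ell^e\ge4$, so that $\operatorname{Aut}(S)=\mathrm{P\Gamma L}_2(q)$. Two non-identity elements of $S$ are conjugate in $\mathrm{PGL}_2(q)$ exactly when their lifts to $\mathrm{SL}_2(q)$ have the same squared trace, and every trace occurs. So $\omega(S)-1$ is the number of orbits of $\operatorname{Aut}(\mathbb F_q)$ on $\Sigma=\{a^2:a\in\mathbb F_q\}$.

The points $0$ and $1$ are fixed and every other orbit has size at most $e$, so $|\Sigma|\le2+3e$. Since $|\Sigma|$ is $q$ for even $q$ and $(q+1)/2$ for odd $q$, we get $q\in\{4,5,7,8,9\}$. The numbers of orbits on $\Sigma$ are then $3,3,4,4,4$, respectively. As $L_2(5)\cong L_2(4)$, Theorem K follows. ∎
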